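\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}

\title{\bf On the weak chromatic spectrum of balanced incomplete block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak chromatic number of a balanced incomplete block design (BIBD) is the least number of
colours needed to colour its points so that no block is monochromatic. We show that, for $k\geq3$,
$\lambda\geq1$ and every sufficiently large admissible $v$, the weak chromatic numbers of the
$(v,k,\lambda)$-BIBDs form an interval. The interval begins at $2$, or at $3$ when $k=3$, and ends
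at a number of order $(v/\log v)^{1/(k-1)}$. This extends a theorem of Horsley and Pike from a fixed
number of colours to the whole possible range.
\end{abstract}

\section{Introduction}

A \emph{balanced incomplete block design} with parameters $(v,k,\lambda)$, or
$(v,k,\lambda)$-BIBD, consists of a set $V$ of $v$ points and a family of $k$-subsets of $V$, called
blocks, in which any two points occur together exactly $\lambda$ times. Repeated blocks are allowed
and are regarded as distinct. A set of points is \emph{independent} if it contains no block. The
\emph{(weak) chromatic number} $\chi(\D)$ of a design $\D$ is the least number of independent sets
needed to cover its points, and $\D$ is \emph{$c$-chromatic} if $\chi(\D)=c$.

We call $v$ \emph{admissible} for $k$ and $\lambda$ if
\begin{itemize}
\item[(i)] $k-1$ divides $\lambda(v-1)$; and
\item[(ii)] $k(k-1)$ divides $\lambda v(v-1)$.
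\end{itemize}
The order of a BIBD is admissible, and by Wilson's theorem \cite{Wi} all large admissible orders
occur. For such $v$, let $\chi_{\max}(v,k,\lambda)$ be the largest chromatic number of a
$(v,k,\lambda)$-BIBD. We ask which smaller numbers are also attained. For background on this problem
in the case of triple systems, see \cite[Chapter 18]{CoRo}.

No triple system on more than four points is $2$-chromatic (see \cite{HoPi}). De Brandes, Phelps and
R\"odl \cite{DePhRo} constructed $c$-chromatic $(v,3,1)$-BIBDs for each $c\geq3$ and all admissible
$v$ above a threshold of order $c^2\log c$; see also \cite{PhRo}. For general parameters, Horsley
and Pike proved the following.

\begin{theorem}[\cite{HoPi}]\label{HP}
Fix $c\geq2$, $k\geq3$ and $\lambda\geq1$ with $(c,k)\neq(2,3)$. A $c$-chromatic
$(v,k,\lambda)$-BIBD exists whenever $v$ is admissible and at least some number $N(c,k,\lambda)$.
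\end{theorem}

Related results have since been obtained for Kirkman triple systems \cite{BCDP} and group divisible
designs \cite{BDD}. Our main result removes the dependence of the threshold on $c$.

\begin{theorem}\label{Main}
Let $k\geq3$ and $\lambda\geq1$, and put $c_k=3$ if $k=3$ and $c_k=2$ otherwise. There is an integer
$N(k,\lambda)$ such that, for every admissible $v\geq N(k,\lambda)$, a $c$-chromatic
$(v,k,\lambda)$-BIBD exists if and only if
\[c_k\leq c\leq\chi_{\max}(v,k,\lambda).\]
Moreover, $\chi_{\max}(v,k,\lambda)=\Theta\big((v/\log v)^{1/(k-1)}\big)$.
\end{theorem}

In particular, the least possible $N(c,k,\lambda)$ in Theorem \ref{HP} is $\Theta(c^{k-1}\log c)$ as
$c\to\infty$. The estimate for $\chi_{\max}$ follows quickly from known results, and we do not
determine its exact value. The substance of the theorem is that there are no gaps, which to our
knowledge is new even for Steiner triple systems.

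As in \cite{DePhRo,HoPi}, we pass through a sequence of designs along which the chromatic number
cannot skip a value. Here, however, the sequence must start at an arbitrary design. At each step we
remove some blocks that meet a random independent set and cover their pairs in a different way. This
lowers the chromatic number by at most one. The pairs concerned form a graph of density about
$v^{-1/(k-1)}$, whose edges are far from independent, and most of the paper is devoted to
decomposing this graph.

Section 2 collects the tools we quote. In Section 3 we prove two packing lemmas for sparse partite
graphs, and in Section 4 we construct an absorber. Section 5 shows that these can be used in the
graph formed by the removed blocks. In Section 6 we combine them, following the iterative absorption
method of \cite{BKLO,GKLO}, and prove Theorem \ref{Main}.

\section{Preliminary definitions and results}

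Throughout, $k$ and $\lambda$ are fixed, $q=k-1$, and $v\to\infty$. An event holds \emph{with high
probability} (whp) if it fails with probability $O(v^{-h})$ for every fixed $h$. We take union
bounds over polynomially many such events without comment.

Graphs may have parallel edges unless they are called simple, and a clique includes a choice of one
edge for each pair of its vertices. A \emph{decomposition} is a partition of the edges into
$k$-cliques. A $k$-partite graph is \emph{balanced} if each vertex sends the same number of edges to
each of the other parts. Removing a balanced subgraph, such as a $k$-clique, preserves this
property.

We use two theorems of Delcourt and Postle, both of which are also stated in \cite{DKP2}.

\begin{theorem}[\cite{DP1}]\label{Nibble}
For $r\geq2$ and $0<\beta<1$ there is $\alpha>0$ such that the following holds for large $D$. Let an
$r$-uniform multihypergraph with codegrees at most $D^{1-\beta}$ be the edge-disjoint union of $H_1$
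and $H_2$. Suppose that each edge of $H_2$ contains exactly one vertex of $A=V(H_1)$, that each
vertex of $A$ has degree between $(1-D^{-\beta})D$ and $D$ in $H_1$ and at least $D^{1-\alpha}$ in
$H_2$, and that all other vertices have degree at most $D$. Then some matching covers $A$.
\end{theorem}

\begin{theorem}[\cite{DP2}]\label{Omni}
There is a constant $C$ with the following property. Let $Y$ be a simple graph on $n$ vertices with
maximum degree $\Delta(Y)\leq n/C$. Then there are a graph $Y'$ on the same vertices, edge-disjoint
from $Y$, with $\Delta(Y')\leq C\max\{\Delta(Y),\sqrt n\log n\}$, and a family of triangles of
$Y\cup Y'$, at most $C$ on each edge, such that $J\cup Y'$ is an edge-disjoint union of triangles of
the family whenever $J\subseteq Y$ has even degrees and $3$ divides $|E(J)|$.
\end{theorem}

We use Chernoff's bounds, including the versions for bounded variables revealed one at a time whose
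conditional means are controlled. We use the local lemma in the following form: bad events can all
be avoided if, for each one, the probabilities of it and of the events on which it depends sum to at
most $1/4$. We also use the matrix Chernoff bound \cite{Tr}: a sum of independent positive
semidefinite $n\times n$ matrices of norm at most $R$, whose mean has norm at most $\mu$, has norm
at least $t\geq\mu$ with probability at most $n(e\mu/t)^{t/R}$. Finally, we need a weak form of the
inequality of Kim and Vu \cite{KiVu}.

\begin{lemma}\label{Moment}
Let $\xi_j$ be independent random variables and let $Z=\sum_iw_i\prod_{j\in I_i}1_{A_{ij}}$, where
$w_i\geq0$, $|I_i|=O(1)$, and $A_{ij}$ depends only on $\xi_j$. For a set $Y$ of indices put
\[Z_Y=\sum_{i:\,Y\subseteq I_i}w_i\prod_{j\in I_i\setminus Y}\mathbb P(A_{ij}).\]
Suppose that $\E Z\leq\mu$ and $Z_Y=O(\theta\mu)$ for all $Y\neq\emptyset$, where $\theta\leq1$.
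Then for each fixed $\delta>0$, whp $|Z-\E Z|\leq v^\delta\theta^{1/2}\mu$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Expand $\E(Z-\E Z)^{2h}$ as a sum over $2h$-tuples of indices $i$, and join two entries of a tuple
if their sets $I_i$ meet. A tuple with an isolated entry contributes zero, so we may assume there
are at most $h$ components. Order the entries so that each, apart from the first in each component,
is joined to an earlier one. The tuple contributes at most $2^{2h}$ times the product over its
entries of $w_i\prod_j\mathbb P(A_{ij})$, where $j$ runs over the elements of $I_i$ that have not
occurred earlier. Sum over the entries from last to first. The first entry of a component gives a
factor at most $\mu$, and any other entry gives $O(\theta\mu)$. So the moment is
$O(\theta^h\mu^{2h})$, and Markov's inequality applies.
\end{proof}

\section{Clique packings in sparse partite graphs}

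Fix $\varepsilon>0$ and put $\eta=v^{-\varepsilon}$. Let $\Gamma$ be an $s$-partite graph, where
$s\in\{q,k\}$, with parts of size at most $v$ and edge multiplicities at most $\lambda$. For
$A\subseteq[s]$, an \emph{$A$-clique} is a clique with one vertex in each part indexed by $A$ and no
others; it may be empty. For $b\notin A$, its \emph{$b$-extensions} are the $(A\cup b)$-cliques that
contain it. We call $\Gamma$ \emph{good} if there are numbers $d_{A,b}\geq\eta^{-2}$ such that the
following hold for every $A$ and every $A$-clique $T$.
\begin{itemize}
\item[(G1)] For $b\notin A$, the number of $b$-extensions of $T$ is $(1\pm\eta)d_{A,b}$.
\item[(G2)] For distinct $b,c\notin A$, form the bipartite \emph{link} whose vertices are the $b$-
and $c$-extensions of $T$ and whose edges are the $(A\cup\{b,c\})$-cliques containing $T$. Its
biadjacency matrix has second singular value at most $\eta(d_{A\cup b,c}\,d_{A\cup c,b})^{1/2}$.
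\end{itemize}
We call $\Gamma$ \emph{very good} if (G1) and (G2) hold with $\eta^2$ in place of $\eta$. A subgraph
of a very good graph is good provided that each of its cliques has lost only a proportion $O(\eta^2)$
of its $b$-extensions, for each $b$. Indeed, passing to a submatrix does not increase the second
singular value, and the further deleted edges of a link form a matrix of relative norm $O(\eta^2)$.

Let $\Omega$ be the set of $s$-cliques of a good graph, with the uniform measure. Each member has an
\emph{$A$-face}, the $A$-clique it contains. By (G1), the distribution of this face is uniform up to
a factor $1\pm O(\eta)$. Write $\E_A$ for conditional expectation given the $A$-face. Estimates of
the following kind are familiar for high-dimensional expanders \cite{DiDi,GLL}.

\begin{lemma}\label{Operators}
In a good graph, $\|\E_A\E_B-\E_{A\cap B}\|=O(\eta)$ as an operator on $L^2(\Omega)$.
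\end{lemma}

\begin{proof}[{\bf Proof}]
This is trivial if one set contains the other. If $|A\setminus B|=|B\setminus A|=1$, condition on the
$(A\cap B)$-face and apply (G2); the departure from uniformity changes the normalised matrix by
$O(\eta)$ in norm. Otherwise, taking adjoints if necessary, assume $|B\setminus A|\geq2$, and obtain
$B'$ from $B$ by removing one element of $B\setminus A$. By induction on $|A\triangle B|$,
\[\E_A\E_B=\E_A\E_{A\cup B'}\E_B=\E_A\E_{B'}+O(\eta)=\E_{A\cap B}+O(\eta).\qedhere\]
\end{proof}

The next lemma gives an approximate fractional decomposition avoiding some forbidden cliques. For
related results on sparse random and pseudorandom graphs, see \cite{JoSm,Tran}.

\begin{lemma}\label{Fractional}
There is $c_0=c_0(k,\varepsilon)>0$ with the following property. Let $\Gamma$ be a good $k$-partite
graph in which the numbers of edges from each vertex to the other parts agree up to a factor
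$1\pm\theta$, where $\theta=o(1)$. Let $\mathcal M\subseteq\Omega$ contain a proportion at most
$c_0$ of the $k$-cliques on each edge. Then there are a number $D_0$ and a weighting
$\psi:\Omega\to[0,2]$, zero on $\mathcal M$, such that each edge lies in $(1+o(1))D_0$ members of
$\Omega$, of total weight $(1\pm O(\theta))D_0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\mathcal K$ be a family of subsets of $[k]$ closed under taking subsets. Call functions
$(t_A)_{A\in\mathcal K}$ on $\Omega$ \emph{consistent} if $\E_Bt_A=t_B$ whenever $B\subseteq A$. We
claim that there is then a function $g$ with
\begin{equation}\label{Solve}
\E_Ag=t_A\quad(A\in\mathcal K),\qquad\|g\|_\infty\leq C\max_A\|t_A\|_\infty,
\end{equation}
where $C=C(k,\varepsilon)\geq1$. Put
$g_1=\sum_{A\in\mathcal K}\sum_{B\subseteq A}(-1)^{|A\setminus B|}t_B$. For $I\in\mathcal K$,
replacing every $t_B$ by $t_{B\cap I}$ turns this sum into $t_I$. So by Lemma \ref{Operators},
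passing to the consistent family $(t_I-\E_Ig_1)$ multiplies the largest $L^2$ norm by $O(\eta)$. It
multiplies the largest supremum norm by at most a constant depending on $k$. Repeat this to obtain
$g_2,g_3,\ldots$. Since $\|f\|_\infty\leq|\Omega|^{1/2}\|f\|_2$ and $|\Omega|=O(v^k)$, the terms
after the first $\lceil k/\varepsilon\rceil$ have total supremum norm $o(\max_A\|t_A\|_\infty)$.
Thus $g=\sum g_i$ satisfies (\ref{Solve}).

By (G1) and the degree hypothesis, the number $n(e)$ of $k$-cliques on an edge $e$ is $(1+o(1))D_0$
for some $D_0$. Define $t_{ab}=D_0/n(e)$, where $e$ is the $\{a,b\}$-face. At a vertex $z$ of part
$a$, the value of $\E_at_{ab}$ is $D_0$ times the number of edges from $z$ to part $b$, divided by
the number of $k$-cliques on $z$. Up to $O(\theta)$ this does not depend on $b$. Choosing one $b$
for each $a$ and adding constants, we obtain consistent $t_\emptyset,t_1,\ldots,t_k$ with
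$\|t_a-\E_at_{ab}\|_\infty=O(\theta)$ for all $a\neq b$. For each pair $ab$, apply (\ref{Solve}) to
the differences $t_I-\E_It_{ab}$ with $I\in\{\emptyset,\{a\},\{b\}\}$, and add $\E_{ab}g$ to
$t_{ab}$. This changes $t_{ab}$ by $O(\theta)$ and makes the family $(t_A)_{|A|\leq2}$ consistent.

It remains to find $\psi$ with $\E_A\psi=t_A$ for $|A|\leq2$. Take $c_0=1/(4C)$ and begin with
$\psi=1_{\Omega\setminus\mathcal M}$. The errors $t_A-\E_A\psi$ are consistent and have supremum norm
at most $2c_0$. Apply (\ref{Solve}) to them and add $g1_{\Omega\setminus\mathcal M}$ to $\psi$. The
new errors are $\E_A(g1_{\mathcal M})$, so their bound has been divided by $4$. Iterating, we reach a
solution after changing each value of $\psi$ by at most $2/3$.
\end{proof}

\begin{lemma}\label{Factor}
Let $H$ be a good simple $q$-partite graph whose parts $V_1,\ldots,V_q$ all have size $n$. There is
a random partition of $V(H)$ into $q$-cliques that uses each edge between $V_b$ and $V_c$ with
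probability $O(1/d_{\{b\},c})$, for all $b\neq c$. The implied constant depends only on $k$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Call a $([q]\setminus j)$-clique $P$ a \emph{$j$-bundle}. Let $N(P)\subseteq V_j$ be the set of
vertices \emph{adjacent} to $P$, meaning adjacent to all its vertices, and write
$d_j=d_{[q]\setminus j,j}$. Put $\theta=1/(20k^2)$ and $m=\lfloor\theta n\rfloor$.

For each $j$, choose $m$ $j$-bundles and $\lceil m/2\rceil$ \emph{spare} vertices of $V_j$. Make the
choices one at a time, each uniformly among the objects of its kind disjoint from the earlier
choices. At most $q\theta n$ vertices of each part are used, so at least half the objects of each
kind are always available. By Chernoff's bound, whp a proportion at most $3q\theta$ of the common
neighbours of any clique in any part is used. While this holds, at least half of the $j$-bundles
adjacent to a given vertex of $V_j$ are available, as are half of the vertices adjacent to a given
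bundle. Hence whp
\begin{itemize}
\item[(1)] each vertex of $V_j$ is adjacent to at least $\theta d_j/5$ chosen $j$-bundles, and each
$j$-bundle is adjacent to at least $\theta d_j/5$ spare vertices.
\end{itemize}

For a $j$-bundle $P$ put $x_P=1_{N(P)}/|N(P)|-1_{V_j}/n$. Then $\|x_P\|^2\leq2\eta^2$, and for
uniform $P$ Lemma \ref{Operators} gives $\|\E\,x_Px_P^{\mathsf T}\|=O(\eta^2/n)$. If we choose the
$j$-bundles by rejection sampling, whp they occur among $3m$ independent uniform samples. By the
matrix Chernoff bound, whp the sum of $x_Px_P^{\mathsf T}$ over the chosen $j$-bundles has norm at
most $\eta$. Consequently,
\begin{itemize}
\item[(2)] for any set $\mathcal P$ of chosen $j$-bundles and any $B\subseteq V_j$, the number of
adjacencies between them is $d_j\big(|\mathcal P||B|/n\pm o(\sqrt{|\mathcal P||B|})\big)$.
\end{itemize}
Condition on (1) and (2).

The parts have equally many unused vertices. Repeatedly choose a uniformly random $q$-clique on
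unused vertices until exactly $\lfloor m/2\rfloor$ remain in each part. By Lemma \ref{Operators},
sets $B_j\subseteq V_j$ span a proportion $\prod_j(|B_j|/n)\pm O(\eta)$ of the $q$-cliques, so a
proportion $\Omega(1)$ is available at every step.

For each $j$, consider the bipartite adjacency graph between the $m$ chosen $j$-bundles and the $m$
spare or unused vertices of $V_j$. We claim it has a perfect matching even after at most
$\theta d_j/10$ perfect matchings have been deleted. If not, Hall's theorem gives sets on opposite
sides, of sizes $t\leq t'$ with $t+t'>m$, that are joined by no remaining edge. They were joined by
at most $t\theta d_j/10$ edges originally, and $t'>m/2$, so (2) forces $t=o(n)$. The remaining
neighbours of the smaller set number at most $m-t'<t$. By (1) they receive at least $t\theta d_j/10$
edges from it, contrary to (2). So there are $\Omega(d_j)$ disjoint perfect matchings. We use one of
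them, chosen uniformly, to complete the $j$-bundles to $q$-cliques.

Each of the $O(n)$ choices of a bundle or clique has bounded density with respect to the uniform
distribution. So it contains a given edge between $V_b$ and $V_c$ with probability
$O(1/(nd_{\{b\},c}))$. Similarly, for an edge $yz$ with $y\in V_b$ and $z\in V_j$, some chosen
$j$-bundle contains $y$ and is adjacent to $z$ with probability $O(d_j/d_{\{b\},j})$. It is then
matched to $z$ with probability $O(1/d_j)$. The lemma follows.
\end{proof}

\section{Construction of an absorber}

We now build a graph that can absorb any balanced subgraph of a given graph. The plan of replacing
edges by gadgets, and then attaching private absorbers of low density, comes from Delcourt, Kelly
and Postle \cite{DKP1}. Our moves are transformers in the sense of \cite{BKLO}, and are related to
the boosters of \cite{DKP1,DKP2}. To reach the density we need, we exploit \emph{marked} vertices.
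These will be placed in the independent set, where many more pairs are available. Unmarked vertices
are called \emph{ordinary}.

A \emph{pattern} is a simple graph with ordinary and marked vertices and a set of pairwise
non-adjacent \emph{roots}, in which each edge gives distinct \emph{roles} from $[k]$ to its two
ends. Only marked vertices receive role $k$, and a vertex may have different roles on different
edges. An edge is \emph{sparse} if it does not use role $k$. A pattern is \emph{balanced} if
splitting each vertex according to its roles gives a balanced $k$-partite graph.

The \emph{skeleton} of a pattern consists of its sparse edges and an edge $y\infty$ for each marked
non-root $y$, where $\infty$ is an extra vertex. The \emph{contracted skeleton} is obtained by
identifying $\infty$ with all the roots. For a set $E$ of skeleton edges, $\rk E$ is the size of a
largest forest in $E$ in the contracted skeleton. For a set $K$ of vertices, let $e(K)$ be the number
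of sparse edges inside $K$ plus the number of marked vertices in $K$. A pattern is \emph{thin} if
\begin{itemize}
\item[(T1)] $|E|\leq(q-\frac12)\rk E$ for all sets $E$ of skeleton edges, and if $k=3$ the contracted
skeleton has no triangle;
\item[(T2)] $e(K)\leq q(|K|-2)+1$ whenever $|K|\geq3$ and $K$ contains at most one root; and
\item[(T3)] $e(K)\leq2$ for every edge $K$, and $e(K)\leq1$ if this edge contains a root.
\end{itemize}

\begin{lemma}\label{Steps}
Suppose that no sparse edge of a pattern joins two marked vertices, and that its skeleton is built
from the roots and $\infty$ by steps of the following kinds.
\begin{itemize}
\item[(a)] Add one vertex with at most $q-1$ skeleton edges.
\item[(b)] Add a set of ordinary vertices, joined only to ordinary vertices. A new vertex with $i$
new and $j$ old neighbours satisfies $i+2j\leq2q-1$, and any set $K$ with at most one old vertex
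spans at most $(q-1)|K|$ edges.
\end{itemize}
Then the inequalities in \textup{(T1)} and \textup{(T2)} hold.
\end{lemma}

\begin{proof}[{\bf Proof}]
In either kind of step, any $t$ new vertices have at most $(q-\frac12)t$ edges among themselves and
to old vertices. Also, for $t\geq2$,
\begin{equation}\label{Min}
\min\Big\{\tbinom t2,(q-1)t\Big\}\leq\min\Big\{(q-\tfrac12)(t-1),\ q(t-2)+1\Big\},
\end{equation}
as one sees by treating $t\leq2q-1$ and $t\geq2q-1$ separately. Considering components gives the
inequality in (T1) for a single step with all old vertices identified. The rank of $E$ is at least
the sum of its ranks in the separate steps, so the inequality holds in general.

For (T2), let $K_0$ be the part of $K$ that exists after the first step at which this part has two or
more vertices. If the step is of kind (a), then $|K_0|=2$ and $e(K_0)\leq2$. If it is of kind (b),
then $e(K_0)\leq q(|K_0|-2)+1$ by (\ref{Min}). In both cases
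$e(K)\leq e(K_0)+(q-\frac12)|K\setminus K_0|$, and (T2) follows because $e(K)$ is an integer.
\end{proof}

We assign roles only at the end of the construction. Until then, the sparse edges are taken to be
those with two ordinary ends.

Let $F$ be a graph with no edge between marked vertices. Its \emph{boundary} $\partial F$ is a vector
indexed by its vertices. At an ordinary vertex with $n$ edges to ordinary vertices and $\sigma$ edges
to marked ones, the entry is the integer $n-(q-1)\sigma$. At a marked vertex, it is the degree modulo
$q$. A \emph{standard clique} is a $k$-clique with exactly one marked vertex; its boundary is zero.
Call a vector $\beta$ of this type \emph{even} if
\[\sum_{x\text{ ordinary}}\beta_x+(q-1)\sum_{x\text{ marked}}\beta_x\equiv0\pmod2.\]
The boundary of an edge is even. A \emph{token} is a simple graph with pairwise non-adjacent roots
and no edge between marked vertices, whose boundary vanishes away from the roots, and whose ordinary
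non-roots have $q-1$ ordinary neighbours each. A token can be built by steps of kind (a).

\begin{lemma}\label{Token}
Every even vector $\beta$ on a finite set of roots is the boundary of a token.
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $\beta_x=n_x-(q-1)\sigma_x$ at ordinary roots and $\beta_x=\tau_x$ at marked roots, with
$n_x,\sigma_x,\tau_x\geq0$. Let $n,\sigma,\tau$ be the respective sums. Take a large number
$m\equiv\tau-\sigma\pmod q$ of new ordinary vertices, and join each root to $n_x$ or $\tau_x$ of
them, using none twice. Since $\beta$ is even, so is $(q-1)m-n$. We can therefore add edges among the
new vertices until each has $q-1$ ordinary neighbours. Finally, $q$ divides $m-\tau+\sigma$. So we
can add marked vertices of degree $q$ that give $\sigma_x$ neighbours to each ordinary root $x$, and
one to each new ordinary vertex that has no marked neighbour yet.
\end{proof}

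\begin{lemma}\label{Private}
Let $F$ be a simple graph with pairwise non-adjacent roots, no edge between marked vertices, and
$\partial F=0$. There is a simple graph $A(F)$, with no edge inside $V(F)$, such that both $A(F)$ and
$A(F)\cup F$ have decompositions. Some new marked vertices are called \emph{relays}, and each clique
of these decompositions has exactly one marked vertex that is not a relay. No relay is adjacent to a
root of $F$ or to another relay. The skeleton of $A(F)$ is built from $V(F)$ by the steps of Lemma
\ref{Steps}. If $k=3$, there are no relays and each step of kind (b) adds a path of length five.
\end{lemma}

\begin{proof}[{\bf Proof}]
A \emph{move} replaces a star $ya_1,\ldots,ya_q$ by a star $y'a_1,\ldots,y'a_q$ of new edges. In a
move of the first type, $y$ and $y'$ are marked non-relays and all the $a_i$ are ordinary. A move of
the second type is allowed only for $q\geq3$. Here one of $y,y'$ is ordinary and the other is a
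relay, $a_1$ is a marked non-relay, and $a_2,\ldots,a_q$ are ordinary.

With each move we associate a \emph{transformer}. For $q\geq3$, take a $q\times q$ array with first
row $a_1,\ldots,a_q$ and new vertices elsewhere. These are ordinary, except that the diagonal is
marked in a move of the second type. Make each column, and each row except the first, into a clique,
and join $y$ and $y'$ to all the new vertices. The transformer and the old star together decompose
into the columns with $y$ and the last $q-1$ rows with $y'$. By symmetry, the transformer and the new
star also have a decomposition. For $q=2$, use instead a path from $a_1$ to $a_2$ through four new
ordinary vertices, each joined to $y$ and $y'$. Its alternate edges serve as the columns and rows.

The new ordinary vertices of a transformer form a step of kind (b). This is clear for the path. For
the first type, $(i,j)=(2q-3,1)$ and all degrees in the array are at most $2q-2$. For the second
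type, $(i,j)$ is $(2q-5,2)$ or $(2q-4,1)$, so $t$ new vertices and one old vertex span at most
$(q-2)t+t$ sparse edges. Every other vertex that we introduce is added by a step of kind (a).

Call a vertex \emph{movable} if it is marked or if $q\geq3$. Since $\partial F=0$, the edges at a
movable vertex split into stars, each of which can be moved to a new vertex of the same kind. For an
ordinary vertex this takes two moves, through a new relay. Do this first for the movable roots and
then for the other movable vertices, discarding isolated vertices. We obtain a graph $F'$ in which
all movable vertices have degree $q$.

There is a graph $F''$ on $V(F')$ that decomposes into standard cliques and in which each vertex has
the same numbers of ordinary and marked neighbours as in $F'$. For $q\geq3$, there are $q$ times as
many ordinary vertices as marked ones, and we take disjoint standard cliques. For $q=2$, we keep the
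edges between ordinary vertices and give each its own marked vertex.

Suppose that $y,y'$ are movable vertices of the same kind, non-adjacent and with no common neighbour.
We can exchange a neighbour of $y$ for a neighbour of $y'$ of the same kind. To do so, move both
stars to one new marked vertex, which is a relay if $y,y'$ are ordinary. Then regroup the edges into
two stars and move these to new vertices, which take the names $y,y'$. Call this a \emph{switch}. Up
to isomorphism, a switch can be reversed by a switch.

For each edge $yz$ of $F'$ with a movable end $y$, add a disjoint standard clique. Choose in it an
edge $y'z'$ with ends of the same kinds as $y,z$, and switch to the edges $yz'$ and $y'z$. The
movable vertices of $F'$ now have disjoint neighbourhoods, all in the added cliques. Further switches
can therefore redistribute these neighbours arbitrarily, respecting kinds. In this way we reach the
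graph that the same procedure would produce from $F''$, and we then reverse that procedure.

Thus, if $K$ is the union of the added cliques, a sequence of moves turns $F\cup K$ into a copy of
$F''\cup K$. Let $A(F)$ consist of $K$, all the transformers and all the new stars. To decompose
$A(F)$, pair each transformer with its new star, leaving $K$. To decompose $A(F)\cup F$, pair each
transformer with its old star, leaving the copy of $F''\cup K$.
\end{proof}

\begin{lemma}\label{Absorber}
Let $X$ be a $k$-partite graph with multiplicities at most $\lambda$, whose part $k$ is marked and
whose other $n$ vertices are ordinary. Suppose there are at most $\Delta$ marked vertices and each
ordinary vertex has degree at most $\Delta$, where $\sqrt n\log n\leq\Delta=o(n)$ and $n\to\infty$.
There is a balanced pattern $\A$, rooted at $V(X)$ and five further ordinary vertices, such that
$\A\cup J$ has a decomposition for every balanced $J\subseteq X$. Moreover, $\A$ is a union of
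$O(n\Delta)$ thin patterns $F_\nu$, indexed by \emph{nodes} $\nu$, with the following properties.
\begin{itemize}
\item[(i)] The size of $F_\nu$ is bounded in terms of $k$ and $\lambda$. It consists of some thin
tokens, rooted at roots of $\A$, and a \emph{private part}, which is thin when rooted at all the
vertices of these tokens. Distinct tokens and private parts have disjoint sets of non-roots, and each
token belongs to at most two nodes.
\item[(ii)] An ordinary root lies in $O(\Delta)$ of the $F_\nu$, a marked root in $O(n)$, and a pair
of roots in $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
We first choose a family $\mathcal T$ of triangles on the roots. Give each marked vertex $x$ a path
through all the ordinary vertices of $X$, with these paths edge-disjoint in the complete graph. Put
in $\mathcal T$ the triangles formed by $x$ and the edges of its path. Let $Y$ be the simple graph
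formed by these paths, the edges of $X$ with ordinary ends, and a $K_5$ on the five further roots.
Add to $\mathcal T$ the triangles of this $K_5$ and those given by Theorem \ref{Omni} for $Y$.

Every simple subgraph of $X$ with even degrees is a sum modulo $2$ of triangles of $\mathcal T$.
Indeed, triangles along the paths cancel the edges at the marked vertices. Adding a $4$-cycle or a
$5$-cycle of the $K_5$, if necessary, makes the number of edges divisible by $3$, and then Theorem
\ref{Omni} applies. If the subgraph has no edges at marked vertices, no triangle with a marked vertex
is needed.

The nodes are the triangles of $\mathcal T$, together with the pairs that are adjacent in $X$ or lie
in such a triangle. The roots of a node are its two or three vertices. This gives (ii) and the bound
on the number of nodes. Join each triangle to each of its pairs by a \emph{wire}, whose roots are
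that pair. For each root $x$, also join the nodes containing $x$ by wires with the single root $x$.
We choose these to form a bounded-degree expander, in which any set of $t$ nodes, at most half the
total, has at least $t$ outgoing wires.

For each edge $e$ of $X$, place at its pair a token of boundary $\partial e$ and a token $T_e$ that
is a standard clique with the edge $e$ removed. For each wire, and each even vector $\beta$ on its
roots with entries bounded by a large constant, create tokens of boundaries $\beta$ and $-\beta$.
These belong to both ends of the wire, and are initially placed at one end. Every node now holds
tokens of total boundary zero, and we can transfer any such $\beta$ along a wire in either direction
by moving a token. The private part of a node consists of a separate graph $A(F)$ for every union $F$
of tokens belonging to that node with $\partial F=0$.

Let $J\subseteq X$ be balanced, so that $\partial J=0$. Cover each $e\in J$ by the clique
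$e\cup T_e$. This adds $\partial e$ to the boundary held at its pair. Let $J_2$ be the graph of pairs
joined by an odd number of edges of $J$, omitting pairs with a marked vertex if $q$ is odd. All its
degrees are even, so it is a sum modulo $2$ of triangles of $\mathcal T$ as above. Let each of these
triangles send to each of its pairs the even vector with entry $1$ at both vertices of the pair. The
boundary held at each node is now a sum of even vectors supported on single roots.

For each root $x$, these entries at $x$ are bounded and sum to zero over the nodes. If $x$ is
ordinary, they are even integers. By expansion and the max-flow min-cut theorem, they can be
cancelled by bounded even transfers along the wires with root $x$. If $x$ is marked, they lie in a
subgroup of $\mathbb Z_q$ consisting of even vectors, and can be cancelled along a spanning tree. Now
each node holds a graph $F$ with $\partial F=0$. Decompose $A(F)\cup F$, and decompose the other
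graphs of the private parts on their own.

It remains to assign roles. In each clique of the decomposition for $J=\emptyset$, give role $k$ to
the marked non-relay and roles $1,\ldots,q$ to the other vertices. The resulting pattern is balanced,
but the edges between relays and ordinary vertices have become sparse. Let $gy$ be such an edge, with
role $a$ at the ordinary vertex $g$ and role $b$ at the relay $y$. Take a new ordinary vertex $g'$
and a new marked vertex $y'$. Add to the private part three $k$-cliques $Q_1\ni g,y'$,
$Q_2\ni g',y$ and $Q_3\ni g',y'$, whose other vertices are new. Give distinct roles to the vertices
of each, with role $a$ for $g$ and $g'$, role $k$ for $y'$ in $Q_1$ and for $y$ in $Q_2$, and role
$b$ for $y'$ in $Q_3$. Of the other new vertices, only the one with role $k$ in $Q_3$ is marked. Now
change the role of the marked end from $b$ to $k$ on $gy$ and $g'y'$, and from $k$ to $b$ on $gy'$
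and $g'y$. This preserves all degrees in the split graph, so the pattern remains balanced. The three
cliques can be added to every decomposition.

After doing this for all such edges, the original part of the pattern has the intended skeleton. The
further vertices can be added by steps of kind (a), starting with $y'$ and $g'$. Here $y'$ has the
two edges $gy'$ and $y'\infty$, which is allowed because relays occur only for $q\geq3$. No sparse
edge joins two marked vertices, and an edge at a root either has two ordinary ends or has one marked
end and is not sparse. This gives (T3). If $k=3$, the contracted skeleton is a forest with paths of
length five added successively, so it has no triangle. Lemma \ref{Steps} now shows that all the
patterns are thin.
\end{proof}

\section{A random collection of blocks}

Let $h_0\geq k+7$ bound the numbers of vertices of the patterns $F_\nu$ in Lemma \ref{Absorber}.
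Choose, in this order, a small constant $\zeta>0$, a large integer $\ell$ and a large integer $M$,
each in terms of $k,\lambda,h_0$ and the earlier ones. Put
\[p=v^{-1/q-\zeta},\qquad p_2=pv^{-\zeta},\qquad\eta=v^{-3/(8q\ell)},\qquad\gamma=\eta^2,\qquad
u=\gamma^\ell v=v^{1-3/(4q)}.\]
We apply Section 3 with this $\eta$. Implied constants in exponents depend only on $k$ and $\lambda$.

Let $\D$ be any $(v,k,\lambda)$-BIBD on $V$. Fix a colouring of $V$, not necessarily weak, with $M$
classes whose sizes differ by at most one. For each $a\in[k]$, choose sets
$P_1^a\supseteq\cdots\supseteq P_\ell^a$, where $P_i^a$ consists of $\lceil\gamma^iv/2\rceil$ points
of each of the colours $2a-1$ and $2a$. A \emph{range} is a set of at least $u/2$ points in the
Boolean algebra generated by these sets and the colour classes.

For $\lambda>1$, a few pairs need separate treatment. Call distinct points $a,b$ \emph{twins} if, for
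at least $v^{9/(8q)}$ points $g$, there is a point $x$ such that $a,b,g,x$ are distinct and each of
$\{a,g,x\}$ and $\{b,g,x\}$ lies in a block. Given $a$ and $g$, there are $O(1)$ choices for $x$ and
$b$. So each point has $O(v^{1-9/(8q)})$ twins.

We make the following random choices, all independently.
\begin{itemize}
\item Each point enters $S_1^*$ with probability $p$ and $S_2^*$ with probability $p_2$.
\item Each block receives a uniformly random ordering. The position of a point is its \emph{role} in
the block, and the last point is the block's \emph{pivot}.
\item Each pair of points selects at most one pair $(B,j)$, where $B$ is a block containing it and
$j\in[4]$. Each $(B,j)$ has probability $\gamma^4,\gamma^3,\gamma,\gamma$ for $j=1,2,3,4$
respectively. We then say that the pair has \emph{label} $j$ in $B$.
\end{itemize}
Put $S^*=S_1^*\cup S_2^*$. Obtain $S_1$ from $S_1^*$ by deleting all points of blocks contained in
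$S_1^*$, and obtain $S_2$ from $S_2^*$ by deleting all points of blocks contained in $S^*$. Then
$S=S_1\cup S_2$ is independent.

A block is \emph{active} if its pivot lies in $S$. Let $L$ be the $k$-partite graph with parts
$V\times\{a\}$ for $a\leq q$ and $S\times\{k\}$, to which each active block $(x_1,\ldots,x_k)$
contributes a clique on $(x_1,1),\ldots,(x_k,k)$. It is balanced, and its edges inherit labels from
their blocks. An edge is \emph{sparse} if it avoids part $k$. A \emph{twin edge} is a sparse edge
whose points are twins. Let $G$ be $L$ without its twin edges.

Consider a pattern $F$ whose roots are distinct points. Specify a range for each non-root, a
non-empty set of permitted labels for some of the edges, and one of $S,S_1,S_2$ for each skeleton
edge. A \emph{placement} of $F$ is an injection that fixes the roots and maps each non-root into its
range, together with a choice, for each edge, of an ordered block containing its image with the
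required roles. The \emph{pivot} of a sparse edge is the pivot of this ordered block, and the pivot
of $y\infty$ is the image of $y$. These are the pivots of the placement.

A placement is \emph{generic} if its blocks are distinct, its pivots are distinct, and no sparse edge
is mapped to twins. It is \emph{present} if its blocks receive the chosen orderings and the permitted
labels, and its pivots lie in the specified sets. If the marked roots lie in $S$, a present generic
placement maps the edges of $F$ to edges of $G$. Let $\mu$ be the expected number of generic
placements that would be present if $S,S_1,S_2$ were replaced by their starred versions.

\begin{lemma}\label{Count}
Let $F$ be as above, with at most $h_0$ vertices. If $k=3$, suppose that its contracted skeleton has
no triangle. Suppose also that either $F$ is thin and all ranges have size $\Omega(v)$, or
\begin{equation}\label{SmallRange}
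|E|\leq(q-\tfrac34)\rk E-\tfrac14\quad\text{for all non-empty sets $E$ of skeleton edges.}
\end{equation}
\begin{itemize}
\item[(a)] The proportion of placements that are generic is $\Omega(1)$. It is $1-O(v^{-\zeta})$ if
no two roots that are twins have a common neighbour in the skeleton.
\item[(b)] Whp, $(1\pm v^{-\zeta})\mu$ generic placements are present, and only $O(v^{-\zeta}\mu)$ of
them use any given point as a pivot or as the image of a non-root.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $n$ be the least size of a range. Under either hypothesis, each non-root has at most $q-1$
skeleton edges to the roots and $\infty$. Two points lie in only $\lambda$ blocks, so the pivot and
one end of a sparse edge determine its other end up to $O(1)$ choices. Hence the proportion of
placements with prescribed pivots on a set $E$ of skeleton edges is $O(n^{-\rk E})$.

{\bf Proof of (a).} In a random placement, two edges share a block with probability $O(1/n)$, and a
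sparse edge is mapped to twins with probability $O(v^{-3/(8q)})$. Two skeleton edges share a pivot
with probability $O(1/n)$ if some non-root lies in exactly one of them. Edges $ga$ and $g\infty$
never share a pivot. This leaves pairs $ga,gb$ with $a,b$ roots. If $a,b$ are not twins, these share
a pivot with probability $O(v^{9/(8q)}/n)=O(v^{-1/(8q)})$. In any case, each $g$ has at most $q-1$
such edges, and each of their blocks offers $q-1$ possible pivots. So the pivots are distinct with
probability $\Omega(1)$.

{\bf Proof of (b).} First use the starred sets, and apply Lemma \ref{Moment} with one variable for
each point, block and pair. If the points in $Y$ are the pivots of $E\neq\emptyset$, the contribution
to $Z_Y/\mu$ is
\[O\big(n^{-\rk E}p_2^{-|E|}\gamma^{-O(1)}\big)=O(\theta),\qquad\text{where }\theta=v^{-1/(6q)},\]
by either hypothesis. If $Y$ contains only blocks and pairs, some non-root has only $O(1)$ possible
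images, and the same bound holds. This gives the required estimate for the starred sets, with room to
spare. The placements using a given point have expected number $O(\mu/n)$ and obey the same bounds on
$Z_Y$, which proves the last assertion.

We must also bound the number of generic placements lost on passing to $S,S_1,S_2$. We claim that
each of the following holds for only a proportion $O(1/n)$ of them:
\begin{itemize}
\item[(1)] some $k$ pivots form a block;
\item[(2)] some $q$ pivots form a block with a given point $y$.
\end{itemize}
For (1), it suffices to find a non-root that lies in one of the $k$ edges and misses two others,
since those two determine the block up to $O(1)$ choices. If there is none, each non-root meeting the
$k$ edges lies in at least $k-1$ of them. There cannot be just one such vertex, as it has at most
$q-1$ edges to the roots and $\infty$. Two such vertices share at least $k-2$ edges, so $k=3$, and
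the edges form a triangle in the contracted skeleton. This was excluded. For (2), some non-root
similarly lies in one of the $q$ edges and misses another, and the latter edge and $y$ determine the
block up to $O(1)$ choices.

By Lemma \ref{Moment}, the placements in (1) contribute $o(v^{-\zeta}\mu)$ whp. Let $Z$ count the
pairs $(\varphi,B)$, where $\varphi$ is any other generic placement present for the starred sets, and
$B\subseteq S^*$ is a block containing a pivot of $\varphi$. For each $\varphi$, there are $O(v)$
blocks with one pivot and $O(1)$ with more. Thus
\[\E Z=O(vp^q+p)\mu=O(v^{-2\zeta}\mu).\]
We check that $Z_Y=O(\theta\mu)$ for $Y\neq\emptyset$. For each $\varphi$, the sum over $B$
contributes a factor $O(1)$. So terms in which $Y$ includes a variable of $\varphi$ are bounded as
before. In the other terms, $Y$ consists of points of $B$ that are not pivots. If $|Y|\geq2$, there
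are $O(1)$ choices for $B$, and these terms total $O(\mu/n)$. If $Y=\{y\}$, then either $B$ has
another non-pivot, giving a factor $O(p)$, or (2) applies. Hence whp $Z=o(v^{-\zeta}\mu)$.
\end{proof}

Put $G_0=G$ and $U_0=V(G)$. For $1\leq i\leq\ell$, let $U_i$ consist of the sets $P_i^a\times\{a\}$
for $a\leq q$ and $(P_i^k\cap S_1)\times\{k\}$. Let $G_i$ consist of the edges of $G$ inside $U_i$
whose blocks have their pivots in $S_1$. Put $W_i=U_i\setminus U_{i+1}$, where $U_{\ell+1}=\emptyset$.
Vertices in different parts of $U_1$ have different colours.

For $i<\ell$ and $w\in W_i$, define a simple $q$-partite graph $H_w$. Its vertices are those of
$W_{i+1}$ joined to $w$ by an edge of $G_i$ with label $1$ or $2$. Its edges are the edges of
$G_{i+1}$ between them with label $4$. Write $\kappa=\lambda/(k(k-1))$.

\begin{lemma}\label{Typical}
Whp the following hold.
\begin{itemize}
\item[(a)] Let $T$ be a clique of $G$ missing part $b$, and let $Y$ be a range. Prescribe sets of
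labels for some of the edges from $T$ to a new vertex, and let $\pi$ be the product of their
probabilities. Put $s=1$ if $b=k$, and otherwise let $s$ be the number of vertices of $T$ outside
part $k$. The number of $b$-extensions of $T$ into $Y\times\{b\}$ with the prescribed labels is
\[(1\pm O(v^{-\zeta}))\,|Y|\,\kappa^{|T|}p^s\pi\geq v^{1/(5q)}.\]
The same holds if any of the $s$ corresponding pivots are required to lie in $S_1$.
\item[(b)] All the graphs $G_i$ and $H_w$ are very good.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
The pattern in (a) has one non-root and $s\leq q-1$ skeleton edges, so it satisfies
(\ref{SmallRange}). As $T$ has no twin edge, Lemma \ref{Count} gives the estimate for generic
extensions. Only $O(1)$ extensions repeat a block. If an extension repeats a pivot, its new point
lies in a fixed set of $O(v^{9/(8q)})$ points and has a sparse edge to $T$. Each point of $S^*$
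accounts for $O(1)$ such edges, so by Chernoff's bound whp there are $O(v^{1/(8q)})$ such extensions.
This proves (a), and hence (G1) for the graphs in (b).

For (G2), take the link of an $A$-clique $T$ in parts $b,c$. Let $B$ be its biadjacency matrix, and
put $d=d_{A\cup b,c}\,d_{A\cup c,b}$. Walks of length six between two given $b$-extensions are
supplied by a pattern consisting of a path, closed if its end points coincide, whose five inner
vertices are all joined to $T$. For a set $E$ of skeleton edges we have $|E|\leq(q-1)\rk E$, unless
$b,c\leq q$ and $E$ contains the whole path. In that case $\rk E=5$ and $|E|\leq5(q-2)+6$. So
(\ref{SmallRange}) holds. Roots with a common skeleton neighbour are joined by a sparse edge of $G$,
so they are not twins.

Lemma \ref{Count} now shows that every entry of $(BB^{\mathsf T})^3$ is at least
$(1-O(v^{-\zeta}))d^3/d_{A,b}$. By (a), its row sums are at most $(1+O(v^{-\zeta}))d^3$. So it is
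within $O(v^{-\zeta}d^3)$ in norm of a matrix of rank one. The second singular value of $B$ is
therefore $O(v^{-\zeta/6}\sqrt d)$, which is at most $\eta^2\sqrt d$.
\end{proof}

A \emph{new block} is a set of $\binom k2$ edges of $L$ that, when roles are forgotten, forms a
complete graph on $k$ points not all of the same colour. Every non-monochromatic $k$-clique of $L$ is
a new block, but there are others.

\begin{lemma}\label{Embed}
Whp there are edge-disjoint subgraphs $A'$ and $A^*$ of $G$, whose edges have label $3$ and meet
$W_0$, such that
\begin{itemize}
\item[(a)] $A'$ and the twin edges of $L$ together decompose into non-monochromatic $k$-cliques; and
\item[(b)] $A^*$ is balanced, and $A^*\cup J$ can be partitioned into new blocks for every balanced
$J\subseteq G_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
The vertices of $G_\ell$ correspond to distinct points. By Lemma \ref{Typical}, whp Lemma
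\ref{Absorber} applies to $X=G_\ell$ with $\Delta=O(up+\sqrt u\log u)$. Take any five other points as
the further roots. Note that $G_\ell$, and hence $\A$, is independent of $S_2^*$.

For each pair of twins and each choice of distinct roles in $[q]$ for them, create $\lambda$
\emph{extra nodes}. The pattern of such a node is a single token, namely a standard clique with the
edge between the twins removed. Its vertices have distinct roles that extend the given ones. This
pattern is thin, and $e(K)\leq1$ for each of its edges $K$.

Put $\delta=1/(9q)$. There are at most $v^{2-2/q-\delta}$ nodes of $\A$ and at most
$v^{2-1/q-\delta}$ extra nodes. A point is an ordinary root of at most $v^{1-1/q-\delta}$ nodes and a
marked root of at most $v^{1-\delta}$ nodes. Two points are roots together in $O(1)$ nodes.

Non-roots have bounded degree and $M$ is large, so we can give each non-root a colour different from
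those of all its neighbours. Its range is this colour class with $\bigcup_aP_1^a$ removed. We require
all edges to have label $3$ and all pivots to lie in $S_2$. It suffices to find present generic
placements of all the $F_\nu$ that agree on shared tokens and map distinct edges to distinct pairs.
The image of $\A$ is then $A^*$, and we form $A'$ by using one extra node for each twin edge.

Let $F_\nu$ have $t_\nu$ non-roots and $e_\nu$ skeleton edges, and give each of its generic
placements weight $v^{-t_\nu}p_2^{-e_\nu}$. For a pair $yz$, let $Z$ be the total weight, over all
nodes, of the generic placements that map an edge to $yz$ and have all pivots in $S_2^*$. We claim
that whp
\begin{equation}\label{Load}
Z\leq v^{-\delta/3}\quad\text{for every pair }yz.
\end{equation}
Condition on $\A$. By Lemma \ref{Moment} with $\theta=1$, it is enough to show that
$Z_Y\leq v^{-\delta/2}$ for all sets $Y$ of points, including the empty set.

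Fix the isomorphism type of $F_\nu$, the edge $f$ mapped to $yz$, and the set $E$ of skeleton edges
whose pivots form $Y$. There are boundedly many choices. Let $K$ consist of the ends of $f$ and all
vertices of the pattern connected by edges of $E$ to these ends or to $\infty$. The images of the
vertices of $K$, including its roots, are determined up to $O(1)$ choices. Suppose $K$ has $r$ roots,
of which $r'$ are marked, and let $m$ bound the number of nodes consistent with given images of these
roots. The set $E'$ of edges of $E$ outside $K\cup\{\infty\}$ contributes a factor
$O(v^{-\rk E'}p_2^{-|E'|})=O(1)$, by (T1). So the contribution to $Z_Y$ is at most
\[m\,v^{-(|K|-r)+(e(K)-r')/q+O(\zeta)}.\]
If $r=0$, then (T2) and (T3) bound this by $mv^{-2+2/q+O(\zeta)}$, and by $mv^{-2+1/q+O(\zeta)}$ for
extra nodes. If $r=1$, they bound it by $mv^{-1+(1-r')/q+O(\zeta)}$. If $r\geq2$, then $m=O(1)$ and
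$K$ contains a non-root, so (T1) gives the bound $v^{-1/(2q)+O(\zeta)}$. In every case the
contribution is at most $v^{-\delta+O(\zeta)}$. This proves (\ref{Load}).

Fix an outcome satisfying (\ref{Load}) and the conclusions of Lemma \ref{Count}. Independently choose
a uniformly random present generic placement of each token. At each node whose tokens are placed
jointly generically, make a further independent uniform choice for the private part. By Lemma
\ref{Count}(b), each choice uses a given point as a pivot or non-root with probability
$O(v^{-\zeta})$. So $F_\nu$ fails to receive a generic placement with probability $O(v^{-\zeta})$.
For the same reason, two nodes that share a token map distinct edges to the same pair with
probability $O(v^{-\zeta})$.

Again by Lemma \ref{Count}, a node receives a given present generic placement with probability at
most $\gamma^{-O(1)}$ times its weight. Nodes that share no token are placed independently. By
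(\ref{Load}), the expected number of such nodes whose generic placements share a pair with that of a
given node is at most $\gamma^{-O(1)}v^{-\delta/3}=o(1)$.

Take as bad events the failure of a node to be placed generically, and the collision of distinct
edges in two generically placed nodes. Each bad event depends on $O(1)$ choices, and the bad events
depending on any one choice have total probability $o(1)$. The local lemma completes the proof.
\end{proof}

\section{Existence of $c$-chromatic BIBDs}

We can now carry out the exchange of blocks described in the introduction.

\begin{lemma}\label{Exchange}
Let $v$ be sufficiently large, and let $\D$ and its colouring be as in Section 5. If $\D$ has a
monochromatic block, then there is a $(v,k,\lambda)$-BIBD $\D'$ on $V$ with fewer monochromatic
blocks and with $\chi(\D')\geq\chi(\D)-1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
A given monochromatic block is active with probability at least $p(1-O(vp^q))\geq p/2$. So we can fix
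an outcome in which it is active and the conclusions of Lemmas \ref{Typical} and \ref{Embed} hold. We
will partition $L$ into new blocks. Replacing the active blocks by these gives a design $\D'$ with
fewer monochromatic blocks. Take a weak colouring of $\D'$ and recolour $S$ with one additional
colour. This is a weak colouring of $\D$, because $S$ is independent in $\D$ and every block of $\D$
that misses $S$ belongs to $\D'$. Hence $\chi(\D)\leq\chi(\D')+1$.

First cover $A'$ and the twin edges as in Lemma \ref{Embed}, and set $A^*$ aside. We show by
induction on $i$ that, by removing non-monochromatic $k$-cliques, we can arrange the following.
\begin{itemize}
\item[$(*)_i$] The remaining graph is a balanced subgraph of $G_i$. Each edge of $G_i$ missing from
it has label $3$ or $4$ and meets $W_i$.
\end{itemize}
This holds for $i=0$. Once it holds for $i=\ell$, Lemma \ref{Embed}(b) finishes the proof. So assume
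$(*)_i$ for some $i<\ell$. For $j=1,2$, let $X_j$ consist of the edges of $G_i$ with label $j$ between
$W_i$ and $W_{i+1}$. Let $\Gamma$ be the graph on $U_i$ formed by the remaining edges outside
$G_{i+1}\cup X_1\cup X_2$.

{\bf Covering $\Gamma$.} By Lemma \ref{Typical}(a), each clique of $\Gamma$ has lost only a
proportion $O(\gamma)$ of its extensions in $G_i$, so $\Gamma$ is good. The same lemma shows that
$G_{i+1}\cup X_1\cup X_2$ is balanced at each vertex, up to an error of $O(v^{-\zeta})$ times the
degree in $G_i$. By $(*)_i$, the same is true of $\Gamma$. A proportion at most $2/M$ of the
$k$-cliques on any edge are monochromatic. For $i=0$ this follows by taking a colour class as the
range, and for $i\geq1$ there are no monochromatic $k$-cliques. Thus Lemma \ref{Fractional} applies
with $\theta=O(v^{-\zeta})$, and gives $D_0$ and a weighting $\psi$ that vanishes on monochromatic
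cliques.

A \emph{reserve clique} is a non-monochromatic $k$-clique formed by an edge of $\Gamma$ and $k-2$
further vertices in $W_{i+1}$, whose other edges lie in $X_1$ or are edges of $G_{i+1}$ with label
$3$. Each part of $W_{i+1}$ offers two colours, so by Lemma \ref{Typical}(a) every edge of $\Gamma$
lies in at least $\gamma^{O(1)}D_0$ reserve cliques. Also, every edge of $G_i$ lies in $(1+o(1))D_0$
$k$-cliques of $G_i$, and any two edges lie in $O(v^{-1/(5q)}D_0)$.

Regard edges as the vertices of a multihypergraph. Let $H_1$ contain each $k$-clique $Q$ of $\Gamma$
with multiplicity $\lfloor2v\psi(Q)\rfloor$, and let $H_2$ contain each reserve clique with
multiplicity $v$. Let $D$ be the maximum degree of $H_1$, so $D=(1\pm O(v^{-\zeta}))2vD_0$ and
$v\leq D\leq v^k$. The hypotheses of Theorem \ref{Nibble} hold with $\beta=\zeta/(2k)$, since $\ell$
is large in terms of the resulting $\alpha$. Remove the cliques of the matching it provides. The only
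edges that now meet $W_i$ are those of $X_2$ and some of $X_1$.

{\bf Covering the remaining edges at $W_i$.} Take the vertices $w\in W_i$ in turn. Delete from $H_w$
the vertices whose edge to $w$ has been covered, and the edges used for earlier vertices. The parts
of the resulting graph have equal size, since the remaining graph is balanced at $w$. Apply Lemma
\ref{Factor} to it, and add $w$ to each of the $q$-cliques. The resulting cliques have at least two
vertices in $U_1$, so they are not monochromatic.

We must check that these graphs are good. The deleted vertices are joined to $w$ with label $1$, so
they account for a proportion $O(\gamma)$ of the extensions of any clique of $H_w$. Call an extension
of a clique $T$ \emph{spoiled} if one of its edges outside $T$ has been used. Stop the process if, in
some $H_w$, a proportion more than $C\gamma$ of the $b$-extensions of some clique is spoiled, where
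$C$ is a large constant. Until then, Lemma \ref{Factor} applies.

Let $yz$ be an edge with label $4$ in $W_{i+1}$, with $z$ in part $c$, and let $d$ be the degree of
$y$ in $G_i$. Let $a$ be a part containing neither end. Put $\rho=1$ if $k\in\{a,c\}$ and $\rho=p$
otherwise. By Lemma \ref{Typical}(a), $yz$ lies in $H_w$ for $O(\gamma^6d\rho)$ vertices $w\in W_i$
in part $a$. In each such graph, $y$ has $\Theta(\gamma^5d\rho)$ neighbours in part $c$. By Lemma
\ref{Factor}, the conditional probabilities of using $yz$ therefore sum to $O(\gamma)$ over the whole
process. Each step spoils at most $q$ of the $b$-extensions of a given clique, which has at least
$v^{1/(5q)}$ of them in $H_w$. By Chernoff's bound, whp the process is never stopped.

All edges outside $G_{i+1}$ have now been covered. Those used inside $G_{i+1}$ have label $3$ or $4$
and meet $W_{i+1}$. This gives $(*)_{i+1}$.
\end{proof}

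\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
The conditions on $c$ are necessary, since no triple system on more than four points is
$2$-chromatic. Theorem \ref{HP} supplies the finitely many values $c_k\leq c\leq M$ for all large
admissible $v$.

Now take a design with chromatic number $\chi_{\max}(v,k,\lambda)$, and fix a colouring of its points
with $M$ classes whose sizes differ by at most one. Apply Lemma \ref{Exchange} repeatedly. The number
of monochromatic blocks falls each time, so we reach a design with chromatic number at most $M$. The
chromatic number falls by at most one at each step. Hence every value from $M$ to
$\chi_{\max}(v,k,\lambda)$ occurs.

It remains to estimate $\chi_{\max}$. Cooper and Mubayi \cite{CoMu} proved that a $k$-uniform
hypergraph of maximum degree $\Delta$ has chromatic number $O((\Delta/\log f)^{1/q})$ if each $j$-set
lies in at most $\Delta^{(k-j)/q}/f$ edges, for $2\leq j\leq q$. For the set of distinct blocks of a
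BIBD we have $\Delta=\Theta(v)$, and we may take $f=\Delta^{1/q}/\lambda$. This gives the upper
bound.

For the lower bound, R\"odl and \v Si\v najov\'a \cite{RoSi} showed that for all large $n$ there is a
family of $k$-subsets of an $n$-set, no two sharing a pair, whose independent sets have size
$O(n^{1-1/q}(\log n)^{1/q})$. By \cite[Theorem 1.1]{GKLO}, there is $\delta>0$ such that, if a simple
graph on $v$ vertices has minimum degree at least $(1-\delta)v$ and $v$ is large, then its
$\lambda$-fold multiple has a decomposition whenever that multiple has degrees divisible by $q$ and a
number of edges divisible by $\binom k2$. Place such a family on $n=\lfloor\delta v\rfloor$ of the
points, and take each of its members $\lambda$ times. Since $v$ is admissible, the graph of uncovered
pairs satisfies these conditions. We obtain a $(v,k,\lambda)$-BIBD with chromatic number
$\Omega((v/\log v)^{1/q})$.
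\end{proof}

\end{document}
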